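\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A residue formula for the mass of\\ symmetric hyperbolic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Norbury and Rom\~ao determined how the spectral curve of a hyperbolic monopole depends on its mass in three cases: charge two, charge three with tetrahedral symmetry, and charge four with octahedral symmetry. We give one short proof of all three results. The residue theorem expresses the speed of the flow on the jacobian as an integral over the round sphere, and the vanishing condition follows from a count of sections on an elliptic curve. The mass emerges as a ratio of two real integrals, from which existence and uniqueness can be read off.
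\end{abstract}

\section{Introduction}

A hyperbolic monopole is a solution of the ${\rm SU}(2)$ Bogomol'ny\u\i\ equation on $H^3$. Besides its charge $k$ it has a mass $m>0$, the limiting norm of the Higgs field, which cannot be scaled away once the curvature is fixed~\cite{Ati}. Twistor theory attaches to the monopole a spectral curve of bidegree $(k,k)$ in $\bp^1\times\bp^1$. The mass enters through two transcendental conditions: a certain line bundle must be trivial on the curve, and a segment in the jacobian must miss the theta-divisor~\cite{MurSin,MurNorSin}.

Norbury and Rom\~ao~\cite{NorRom} solved these conditions for every $m>0$ in charge two, and for the hyperbolic analogues of the tetrahedral and octahedral monopoles of~\cite{HitManMur}. They treat the first condition by a reciprocity law. In the platonic cases this leaves an unknown cycle and an unknown path, which they identify by computing the curves of small half-integer mass and evaluating integrals numerically. For the second condition they classify special divisors on curves of genus four and nine; they report a related argument of Hitchin~\cite{Hit} in euclidean space, based on the McKay correspondence. Platonic spectral curves have since been obtained from ADHM data~\cite{SutADHM} and from the discrete Nahm equation~\cite{SutNahm}, but these methods require $2m\in\bz$. We know of no other proof for arbitrary real mass.

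In this paper, we prove the three results together, using nothing from~\cite{NorRom} beyond its definitions. We keep the idea, found in~\cite{HitManMur,NorRom}, of passing to an elliptic quotient, but we divide by the commutator subgroup of the symmetry group, so that the jacobian of the quotient embeds in that of the curve. Two observations then do the work. First, one application of the residue theorem computes the velocity of the flow exactly, leaving no integers to be determined. This is a hyperbolic counterpart of the residue calculations behind the Ercolani--Sinha constraints~\cite{ErcSin,HouManRom}. Second, the line bundles along the complexified flow have, all together, at most as many sections as the degree of the quotient map, and a few explicit bundles use up this allowance. The bound is a simple case of Atiyah's theory of bundles on elliptic curves~\cite{AtiVB}, and we prove it directly. It takes the place of counting zeroes of theta functions, the route followed for euclidean 3-monopoles in~\cite{BraEno}.

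\section{Spectral curves and the complex sphere}

Let $Q=\bp^1\times\bp^1$ have coordinates $(w,z)$, and write $\hat z=-1/\bar z$. Denote by $\Delta$ the diagonal and by $\bar\Delta=\{w=\hat z\}$ the antidiagonal. The twistor space of $H^3$ is $Z=Q-\bar\Delta$, with real structure $\sigma(w,z)=(\hat z,\hat w)$. The isometry group ${\rm PSL}_2\bc$ acts on $Z$, and the stabiliser ${\rm SO}(3)$ of the origin rotates $w$ and $z$ simultaneously.

We recall the description of the powers of $L=\cO(1,-1)$ (cf.~\cite{MurSin}). This bundle has the rotation-invariant smooth section $f=(1+w\bar z)/(1+|z|^2)$, which does not vanish on $Z$. Put
\begin{equation}\label{theta}
\theta=\bar\partial\log f=\frac{(w-z)\,\dd\bar z}{(1+w\bar z)(1+|z|^2)}.
\end{equation}
Since $Z$ is simply connected, $[\theta]$ is the only logarithm of $L$ in $H^1(Z,\cO)$, and $L^s$ is the trivial smooth bundle with the operator $\bar\partial+s\theta$. We write $L^s(a,b)=L^s\otimes\cO(a,b)$.

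A {\em spectral curve} of charge $k$ and mass $m>0$ is a divisor $\Sigma\in|\cO(k,k)|$ such that
\begin{enumerate}
\item $\Sigma\subset Z$ and $\sigma(\Sigma)=\Sigma$;
\item $L^{2m+k}|_\Sigma$ is trivial;
\item $H^0(\Sigma,L^s(k-2,0))=0$ for $0<s<2m+2$.
\end{enumerate}
As in~\cite{NorRom}, a {\em $k$-monopole} will mean such a curve; we do not discuss the reconstruction of the fields.

The functions
\[
X_1=\frac{1-wz}{w-z},\qquad X_2=\frac{i(1+wz)}{w-z},\qquad X_3=\frac{w+z}{w-z}
\]
identify $Q-\Delta$ with the complex sphere $X_1^2+X_2^2+X_3^2=1$. Here $\sigma$ is complex conjugation, $\bar\Delta$ is the real sphere $S^2$, and ${\rm SO}(3)$ acts in the usual way. If $\psi(w,z)=0$ is the equation of a $(k,k)$ curve, then
\[
\Psi=\psi/(w-z)^k
\]
is a polynomial of degree at most $k$ in $X$. Condition~1 says that $\Psi$ can be scaled to be positive on $S^2$, and we always scale it so. The curve is {\em centred}, in the sense of~\cite{MurNorSin}, when $\Psi|_{S^2}$ contains no spherical harmonic of degree one. This is automatic under platonic symmetry.

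We shall use the abbreviations
\begin{gather*}
\xi_j=X_j^2,\qquad t=X_1X_2X_3,\qquad e_2=\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1,\\
\delta=(\xi_1-\xi_2)(\xi_3-\xi_1)(\xi_3-\xi_2).
\end{gather*}
The $\xi_j$ are the roots of $\xi^3-\xi^2+e_2\xi-t^2$, whose discriminant is
\begin{equation}\label{disc}
\delta^2=e_2^2-4e_2^3+(18e_2-4)t^2-27t^4.
\end{equation}

\section{Symmetric monopoles}\label{sec:sym}

Every tetrahedral or octahedral subgroup of ${\rm PSL}_2\bc$ is conjugate to a standard one. We take $A_4$ to be generated by the half-turns about the coordinate axes and the cyclic permutation of the $X_j$, and obtain $S_4$ by adding a quarter-turn.

\begin{lemma}\label{normal}
Let $\Sigma$ satisfy condition~1. Suppose that $k=2$ and $\Sigma$ is centred, or $k=3$ and $\Sigma$ is $A_4$-invariant, or $k=4$ and $\Sigma$ is $S_4$-invariant. Up to rotation and scaling, we have respectively
\begin{align*}
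\Psi&=a_1\xi_1+a_2\xi_2+\xi_3, && 0<a_1\le a_2\le1,\\
\Psi&=1-\alpha t, && 0\le\alpha<\sqrt{27},\\
\Psi&=1-\alpha e_2, && \alpha<3.
\end{align*}
All these curves satisfy condition~1. They are smooth if $a_1<a_2<1$, respectively $\alpha\neq0$.
\end{lemma}

\begin{proof}
For $k=2$, $\Psi$ is even, so it is the restriction of a positive quadratic form, which we diagonalise. In the other cases a symmetry multiplies $\Psi$ by a positive root of unity, so $\Psi$ is invariant. On the sphere, the $A_4$-invariants of degree at most three are spanned by $1,t$, and the $S_4$-invariants of degree at most four by $1,e_2$. The constant term is $\Psi(0,0,1)>0$. The ranges of $\alpha$ follow from $t(S^2)=[-1/\sqrt{27},1/\sqrt{27}]$ and $e_2(S^2)=[0,1/3]$, since a quarter-turn reverses the sign of $t$.

At a singular point off $\Delta$, the gradient of $\Psi$ is proportional to $X$. In each case this forces the nonzero $\xi_j$ to be equal (for $k=4$, use $2e_2=1-\sum X_j^4$). Then $X$ is real, which is impossible. On $\Delta$, $\psi$ restricts to a multiple of
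\[
(a_1-a_2)(z^4+1)+2(2-a_1-a_2)z^2,\qquad z(z^4-1),\qquad z^8+14z^4+1.
\]
Each has $2k$ distinct zeroes on $\bp^1$, so $\Sigma$ is smooth there and transverse to $\Delta$.
\end{proof}

In the original coordinates, the three curves are
\begin{gather}
(a_2-a_1)(w^2z^2+1)+2(a_1+a_2-1)wz-(w^2+z^2)=0,\label{two}\\
(w-z)^3+i\alpha(w+z)(w^2z^2-1)=0,\label{tet}\\
(w-z)^4+\alpha\left(w^4z^4+6w^2z^2+4wz(w^2+z^2)+1\right)=0.\label{oct}
\end{gather}
The values $\alpha=0$ and $a_1=a_2=1$ give $\Sigma=k\Delta$, which is never a spectral curve. Indeed $H^1(k\Delta;\bz)=0$, so by the exponential sequence condition~2 would force $[\theta]|_\Sigma=0$. Every $L^s|_\Sigma$ would then be trivial, contradicting condition~3.

If a real cubic $F(p)=4p^3-g_2p-g_3$ has negative discriminant and real zero $p_0$, its Weierstra\ss\ function satisfies
\begin{equation}\label{wp}
\wp\left(i\int_{-\infty}^p\frac{\dd p'}{\sqrt{-F(p')}}\right)=p\qquad(p\le p_0).
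\end{equation}
We denote by $\varpi_1$ the argument of $\wp$ at $p=p_0$, which is the imaginary half-period. The results to be proved are Theorems~6.1 and~6.2 and Proposition~3.2 of~\cite{NorRom}; numbers refer to the preprint of December 2005.

\begin{theorem}\label{th:tet}
For each $m>0$, the tetrahedrally symmetric 3-monopoles of mass $m$ form exactly one ${\rm PSL}_2\bc$-orbit. It contains a curve (\ref{tet}) with $0<\alpha<\sqrt3$, and
\begin{equation}\label{reltet}
\wp\left(\frac{2\varpi_1}{2m+3}\right)=\frac1{12}-\frac1{\alpha^2}
\end{equation}
for the invariants
\[
g_2=\frac1{12}+\frac{18}{\alpha^2},\qquad g_3=-\frac1{216}+\frac5{2\alpha^2}+\frac{27}{\alpha^4}.
\]
\end{theorem}

\begin{theorem}\label{th:oct}
For each $m>0$, the octahedrally symmetric 4-monopoles of mass $m$ form exactly one ${\rm PSL}_2\bc$-orbit. It contains a curve (\ref{oct}) with $0<\alpha<1$, and
\begin{equation}\label{reloct}
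\wp\left(\frac{3\varpi_1}{m+2}\right)=\frac{-4\alpha^4+10\alpha^3-115\alpha^2+60\alpha-3}{54\alpha^2(\alpha+1)^2}
\end{equation}
for the invariants\footnote{The denominator $243$ is misprinted as $253$ in the preprint.}
\begin{align*}
g_2&=\frac{16}{243}-\frac{16}{27\alpha}+\frac5{3\alpha^2}-\frac4{3\alpha^3},\\
g_3&=\frac{64}{19683}-\frac{32}{729\alpha}+\frac2{9\alpha^2}-\frac{41}{81\alpha^3}+\frac4{9\alpha^4}.
\end{align*}
\end{theorem}

\begin{theorem}\label{th:two}
Up to rotation, the centred 2-monopoles of mass $m$ are exactly the curves
\begin{equation}\label{reltwo}
\kappa\sn^2\!\rho\;(w^2z^2+1)+2\cn\rho\,\dn\rho\;wz-(w^2+z^2)=0,\qquad\rho=\frac{K(\kappa)}{m+1},
\end{equation}
where $0\le\kappa<1$ is the modulus of the jacobian elliptic functions.
\end{theorem}

In the next two sections, $\Sigma$ is one of the smooth curves of Lemma~\ref{normal}, and $c=1/\alpha$.

\section{The flow on the jacobian}

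\subsection{A residue formula}

Introduce the height $x=X_3$ and the longitude $\phi$, with $X_1\pm iX_2=\sqrt{1-x^2}\,e^{\pm i\phi}$, so that $e^{2i\phi}=-wz$. In all three cases
\[
\Psi=A(x)+B(x)\cos\nu(\phi-\phi_0),
\]
with $\nu=2,2,4$ for $k=2,3,4$. The product $P=A^2-B^2$ of the extreme values of $\Psi$ on a parallel is
\[
P(x)=\begin{cases}
\left(a_1+(1-a_1)x^2\right)\left(a_2+(1-a_2)x^2\right)&(k=2),\\[2pt]
1-\frac14\alpha^2(x^3-x)^2&(k=3),\\[2pt]
\left(1-\alpha x^2(1-x^2)\right)\left(1-\frac14\alpha(1-x^2)(1+3x^2)\right)&(k=4).
\end{cases}
\]
It is positive on $[-1,1]$. Let $\omega$ be the Poincar\'e residue along $\Sigma$ of
\[
\frac{2(w-z)^{k-2}\,\dd w\wedge\dd z}{\psi}=\frac{i\,\dd\phi\wedge\dd x}{\Psi}.
\]
This is a nonzero holomorphic 1-form, invariant under the rotations that preserve $\Sigma$. On $\Sigma$ we have $\Psi_\phi^2=-\nu^2P$, so
\begin{equation}\label{omega}
\omega=\frac{i\,\dd x}{\Psi_\phi}=\pm\frac{\dd x}{\nu\sqrt P}.
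\end{equation}

\begin{lemma}\label{residue}
With $\dd S$ the area element of $S^2$,
\[
\frac1{2\pi i}\int_\Sigma\theta\wedge\omega=\frac1{2\pi}\int_{S^2}\frac{\dd S}{\Psi}=2J,\qquad\text{where}\quad J:=\int_0^1\frac{\dd x}{\sqrt P}.
\]
\end{lemma}

\begin{proof}
For generic $z$, consider the rational 1-form in $w$
\[
\frac{w-z}{(1+w\bar z)(1+|z|^2)}\cdot\frac{2(w-z)^{k-2}}{\psi(w,z)}\,\dd w.
\]
Its poles are the $k$ points of $\Sigma$ above $z$ and the point $w=\hat z$. The residues at the former add up to the coefficient of $\dd\bar z\wedge\dd z$ in the sum of $\theta\wedge\omega$ over the sheets. Since $\hat z-z=-(1+|z|^2)/\bar z$, the residue at $\hat z$ is $-2(1+|z|^2)^{-2}\Psi(\hat z,z)^{-1}$. The residue theorem therefore gives
\[
\int_\Sigma\theta\wedge\omega=\int_{\bp^1}\frac{2\,\dd\bar z\wedge\dd z}{(1+|z|^2)^2\,\Psi(\hat z,z)}=i\int_{S^2}\frac{\dd S}{\Psi}.
\]
Finally, $\dd S=\dd x\,\dd\phi$ and $\int_0^{2\pi}\dd\phi/\Psi=2\pi/\sqrt P$.
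\end{proof}

\subsection{The elliptic quotients}\label{sec:quot}

For $k=2,3,4$, let $N$ be respectively the trivial group, the group $\bz_2\oplus\bz_2$ of coordinate half-turns, and $A_4$. Its order is $n=1,4,12$. The form $\omega$ descends along
\[
\pi:\Sigma\longrightarrow E:=\Sigma/N,
\]
so $E$ is not rational. In fact $E$ is elliptic. For $k=2$ it is a smooth $(2,2)$ curve, and for $k=3,4$ it has a quartic model, as follows.

For $k=3$, the $N$-invariants are generated by the $\xi_j$ and $t=c$. Hence the function field of $E$ is generated by $\xi=\xi_3$ and $y=\frac12i\alpha\xi(\xi_1-\xi_2)$. Using $\Psi_\phi=-\alpha x(\xi_1-\xi_2)$, we find
\begin{equation}\label{E3}
y^2=\xi\left(1-\tfrac14\alpha^2\xi(1-\xi)^2\right)=\xi P,\qquad\omega=\frac{\dd\xi}{4y}.
\end{equation}

For $k=4$, the $N$-invariants are generated by $t$, $\delta$ and $e_2=c$. With $C(\xi)=\xi^3-\xi^2+c\xi$, we have $t^2=C(\xi_3)$ and $\delta=(\xi_1-\xi_2)C'(\xi_3)$. Using (\ref{disc}) and $\Psi_\phi=-2\alpha X_1X_2(\xi_1-\xi_2)$, we find
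\begin{equation}\label{E4}
\delta^2=D(t):=c^2(1-4c)+(18c-4)t^2-27t^4,\qquad\omega=\frac{\dd t}{2i\alpha\delta}.
\end{equation}
We call $\infty_\pm$ the two points of $E$ at which $t=\infty$.

Let $\Lambda$ be the period lattice of $\omega$ on $E$. The Abel--Jacobi theorem~\cite{GriHar} identifies $\Pic^0(E)$ with $\bc/\Lambda$: the bundle with operator $\bar\partial+\beta$ corresponds to $\frac1{2\pi i}\int_E\beta\wedge\omega$, and $\cO(p-q)$ corresponds to $\int_q^p\omega$, up to an overall sign that will not matter. Write $M_v$ for the bundle corresponding to $v$.

\begin{lemma}\label{flow}
The map $\pi^*$ is injective on $\Pic^0(E)$, and $L^s|_\Sigma\cong\pi^*M_{su}$ with $u=2J/n>0$.
\end{lemma}

\begin{proof}
The group $N$ is generated by elements that fix points of $\Sigma\cap\Delta$: the half-turns for $k=3$, and the rotations of order three for $k=4$. If $\pi^*M$ is trivial, $N$ acts on a trivialising section through a character. An element with a fixed point acts trivially on the fibre there, so the character is trivial. Thus the section descends and $M$ is trivial.

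The class $[\theta]\in H^1(\Sigma,\cO)$ is $N$-invariant, so it equals $\pi^*[\beta]$ for some $\beta$ on $E$. Now $\int_\Sigma\theta\wedge\omega=n\int_E\beta\wedge\omega$, and Lemma~\ref{residue} applies.
\end{proof}

The real $s$ for which $L^s|_\Sigma$ is trivial therefore form a group $T\bz$, where $T\ge0$ and $\Lambda\cap\br=Tu\bz$. To compute $T$, set $r=\infty$ for $k=2,4$, and let $r>1$ solve $r^3-r=2/\alpha$ for $k=3$.

\begin{lemma}\label{period}
Unless $k=4$ and $\alpha<0$, we have
\begin{equation}\label{T}
T=(k-1)\frac IJ,\qquad\text{where}\quad I:=\int_0^r\frac{\dd x}{\sqrt P}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\omega$ is real along a simple closed curve $\gamma\subset E$. The Abel map is injective, so it takes $\gamma$ bijectively onto a translate of the image of $\br$ in $\bc/\Lambda$. Hence $Tu=\int_\gamma|\omega|$. We exhibit $\gamma$ in each case and evaluate this integral by (\ref{omega}).

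For $k=2$, the equations of $\Sigma$ are
\[
(a_2-a_1)X_1^2=a_2+(1-a_2)x^2,\qquad(a_2-a_1)(iX_2)^2=a_1+(1-a_1)x^2.
\]
Take the arc over $x\in\br$ on which $X_1,iX_2>0$, and its image under $X\mapsto-X$. They have the same two ends on $\Delta$, and together give $Tu=2I$.

For $k=3$, take the real oval of (\ref{E3}) over $0\le\xi\le r^2$. This gives $Tu=I$.

For $k=4$ and $c>1/3$, we have $C'>0$ on $\br$. So for real $t$ the cubic $C(\xi)-t^2$ has one real and two nonreal roots, and $D(t)<0$. We obtain two disjoint circles
\begin{equation}\label{circles}
\delta=\pm i\sqrt{-D(t)},\qquad t\in\br\cup\{\infty\},
\end{equation}
one through each of $\infty_\pm$, along which $\omega$ is real. The increasing bijection $t=x\sqrt{x^4-x^2+c}$ of $\br$ parametrises either circle by $x$, and gives $Tu=I/2$.

In all cases $Tu=2(k-1)I/n$, which proves (\ref{T}).
\end{proof}

\section{Avoiding the theta-divisor}

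For $v\in\bc/\Lambda$, put $h(v)=\dim H^0(\Sigma,\cO(k-2,0)\otimes\pi^*M_v)$. Condition~3 asks that $h(su)=0$ for $0<s<2m+2$.

\begin{lemma}\label{count}
$\sum_{v\in\bc/\Lambda}h(v)\le n$.
\end{lemma}

\begin{proof}
The bundles $\cO(k-1,-1)$ and $\cO(-1,-k-1)$ have no cohomology on $Q$, so $H^0(\Sigma,\cO(k-1,-1))=0$. Thus the rank $n$ bundle $W=\pi_*\cO_\Sigma(k-1,-1)$ has no sections. By Riemann--Roch on $E$, it has no subsheaf of positive degree.

Among the subsheaves of $W$ that are direct sums of line bundles of degree zero, choose one, $\mathcal S$, of maximal rank. Its saturation cannot have larger degree, so $W/\mathcal S$ is torsion-free. Every map $M_v^{-1}\to W$ then lands in $\mathcal S$, since otherwise $\mathcal S\oplus M_v^{-1}$ would inject into $W$. By the projection formula,
\[
h(v+u)=\dim\Hom(M_v^{-1},W)=\dim\Hom(M_v^{-1},\mathcal S),
\]
which is the number of summands of $\mathcal S$ isomorphic to $M_v^{-1}$. These numbers add up to the rank of $\mathcal S$.
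\end{proof}

Restricting polynomials of bidegree $(k-2-j,j)$ to $\Sigma$ gives
\begin{equation}\label{obvious}
h(-ju)\ge(k-1-j)(j+1),\qquad j=0,\ldots,k-2.
\end{equation}
The right-hand sides add up to $1,4,10$ for $k=2,3,4$, against $n=1,4,12$. Two more sections have to be found in the octahedral case.

\begin{lemma}\label{extra}
Let $k=4$ and $\epsilon=\int_{\infty_-}^{\infty_+}\omega\in\bc/\Lambda$. Then $\epsilon$ has order two and $h(\epsilon-u)\ge2$. Moreover, $\epsilon$ lies in the image of $\br$ if and only if $\alpha<0$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$. At the eight points of $\Sigma\cap\Delta$, each $\xi_j$ has a double pole, and $(\xi_1:\xi_2:\xi_3)$ is $(1:\zeta:\zeta^2)$ or $(1:\zeta^2:\zeta)$. This divides the points into two $A_4$-orbits $V_+$ and $V_-$ of size four, and we may label $\infty_\pm$ so that $\pi^*\infty_\pm=3V_\pm$.

The functions $Y_\pm=\xi_1+\zeta^{\pm1}\xi_2+\zeta^{\mp1}\xi_3$ are regular off $\Delta$, and $Y_\pm$ has double poles on $V_\mp$. Their product is the nonzero constant $1-3c$. So the divisor of $Y_+$ is $2V_+-2V_-$, and
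\[
\pi^*\cO(\infty_+-\infty_-)\cong\cO(V_+-V_-)
\]
has trivial square. By Lemma~\ref{flow}, $\epsilon$ has order two. Since $\cO_\Sigma(1,1)=\cO(V_++V_-)$, the bundle $\cO_\Sigma(1,1)\otimes\pi^*M_\epsilon$ is $\cO(2V_+)$. It has the sections $1$ and $1/Y_+$, so $h(\epsilon-u)\ge2$.

If $\alpha>0$, the circles (\ref{circles}) map to two different translates of the image of $\br$, so $\epsilon$ is not in that image. If $\alpha<0$, then $D(0)>0$, and $D$ has a largest real zero $t_1$. The two arcs of $E$ over $t\ge t_1$ form a path from $\infty_-$ to $\infty_+$ along which $\omega$ is real.
\end{proof}

\noindent{\em Remark.} The bundle $\cO(2V_+)$ is not accounted for in the proof of Proposition~8.2 of~\cite{NorRom}. It does not affect the conclusion for $\alpha>0$, but it is what excludes $\alpha<0$.

\begin{proposition}\label{mass}
If $k=4$ and $\alpha<0$, then $\Sigma$ is not a spectral curve. In all other cases, $\Sigma$ is a spectral curve of mass $m>0$ if and only if
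\begin{equation}\label{massformula}
2m+k=(k-1)\int_0^r\frac{\dd x}{\sqrt P}\bigg/\int_0^1\frac{\dd x}{\sqrt P}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ is a spectral curve of mass $m$. Then $2m+k$ is a positive multiple of $T$. As $h(Tu)=h(0)>0$, condition~3 gives $T\ge2m+2>\frac12(2m+k)$, so $T=2m+k$. If $k=4$ and $\alpha<0$, Lemma~\ref{extra} gives $\epsilon=Tu/2$. Then $h(su)\ge2$ at $s=T/2-1=m+1$, which violates condition~3. In the other cases, (\ref{massformula}) follows from Lemma~\ref{period}.

Conversely, (\ref{massformula}) says that $T=2m+k$, so condition~2 holds. Since $T>k$, the points $-ju$ in (\ref{obvious}) are distinct. For $k=4$ they also differ from $\epsilon-u$, which is not in the image of $\br$. Together these points exhaust the bound of Lemma~\ref{count}, so $h$ vanishes everywhere else. Hence, for real $s$,
\[
h(su)\neq0\iff s\in\{0,-1,\ldots,2-k\}+T\bz.
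\]
No such $s$ lies strictly between $0$ and $T+2-k=2m+2$.
\end{proof}

\section{The mass constraints}

It remains to solve (\ref{massformula}) and to rewrite it in terms of elliptic functions. We use only standard identities for these~\cite{WhiWat}.

\subsection{$k=3$ tetrahedral symmetry}

We have $T=2+2(I-J)/J$. The integral $J$ increases with $\alpha$ and tends to $1$ as $\alpha\to0$. The substitution $x^3-x=(2/\alpha)\sin\chi$, with $x\ge1$, gives
\[
I-J=\int_0^{\pi/2}\left(\frac1{x-1}+\frac1x+\frac1{x+1}\right)^{-1}\frac{\dd\chi}{\sin\chi}.
\]
For fixed $\chi$, $x$ decreases with $\alpha$ and tends to infinity as $\alpha\to0$. So $T$ is continuous and strictly decreasing on $0<\alpha<\sqrt{27}$, and $T\to\infty$ as $\alpha\to0$.

At $\alpha=\sqrt3$ we meet the massless curve noted in~\cite{NorRom}. Equation (\ref{tet}) becomes
\[
\frac{w^3-i\sqrt3\,w}{1-i\sqrt3\,w^2}=\frac{z^3+i\sqrt3\,z}{1+i\sqrt3\,z^2}.
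\]
Pulling back $\cO_{\bp^1}(1)$ by both sides shows that $L^3|_\Sigma$ is trivial. Since $T>2$, this forces $T=3$. Hence for each $m>0$ exactly one $\alpha$ solves (\ref{massformula}), and it lies in $]0,\sqrt3[$. By Lemma~\ref{normal} and Proposition~\ref{mass}, the orbit exists and is unique.

Now put $p=\frac1{12}-e_2$. With $t=c$, equation (\ref{disc}) reads $\delta^2=F(p)$ for the invariants of Theorem~\ref{th:tet}, and $g_2^3-27g_3^2=c^2(1-27c^2)^3<0$. In terms of $\xi=x^2$,
\[
p=\frac1{12}-\frac{c^2}\xi-\xi(1-\xi),\qquad\delta=\xi(\xi_1-\xi_2)\frac{\dd p}{\dd\xi}.
\]
For $\xi>0$ we have $\dd p/\dd\xi=(2\xi^3-\xi^2+c^2)/\xi^2>0$, because $c^2>1/27$. By (\ref{E3}), $F(p)=-4c^2\xi P\,(\dd p/\dd\xi)^2$. So as $x$ runs from $0$ to $r$, $p$ increases from $-\infty$ to $p_0$, and
\[
\frac{\dd p}{\sqrt{-F(p)}}=\frac{\alpha\,\dd x}{\sqrt P}.
\]
Therefore $\varpi_1=i\alpha I$, and (\ref{wp}) at $x=1$ gives $\wp(\varpi_1J/I)=\frac1{12}-c^2$. As $J/I=2/(2m+3)$, this is (\ref{reltet}), and Theorem~\ref{th:tet} is proved.

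\subsection{$k=4$ octahedral symmetry}

By Proposition~\ref{mass} we may take $0<\alpha<3$, and then $T=3+3(I-J)/J$. Both factors of $P$ decrease with $\alpha$ when $0<x<1$, and increase with $\alpha$ when $x>1$. Also $P\to1$ as $\alpha\to0$. So again $T$ is continuous and strictly decreasing, and $T\to\infty$ as $\alpha\to0$. At $\alpha=1$, equation (\ref{oct}) becomes
\[
\frac{w^4+1}{w^2}=-\frac{12z^2}{z^4+1}.
\]
Thus $L^4|_\Sigma$ is trivial, and $T>3$ forces $T=4$. For each $m>0$, exactly one $\alpha$ solves (\ref{massformula}), and it lies in $]0,1[$. This gives existence and uniqueness.

Put $p_0=\frac c3-\frac2{27}$, $q=-\frac32t^2$ and $p=p_0+q$. For the invariants of Theorem~\ref{th:oct}, expansion gives
\[
F(p)=\tfrac12t^2D(t)=4q\left(q^2+(c-\tfrac29)q+b\right),\qquad b=\tfrac1{12}c^2(4c-1).
\]
The quadratic factor has discriminant $\frac4{81}(1-3c)^3<0$. Let $t=x\sqrt{x^4-x^2+c}$ as before. As $x$ runs from $0$ to $\infty$, $p$ decreases from $p_0$ to $-\infty$. The form $\dd p/\sqrt{-F}$ is a constant multiple of $\dd t/\sqrt{-D}$, and hence of $\dd x/\sqrt P$. At $x=1$ we have $q=-\frac32c$, so (\ref{wp}) gives
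\[
\wp(v)=p_0-\tfrac32c,\qquad v=\varpi_1\left(1-\frac JI\right)=\varpi_1-\frac{3\varpi_1}{2m+4}.
\]
At this point $F=-2c^2(1+c)^2$ and $q^2-b=\frac13c^2(7-c)$. The duplication formula $\wp(2v)=p_0+(q^2-b)^2/F$ now yields
\[
\wp\left(\frac{3\varpi_1}{m+2}\right)=\wp(2v)=\frac c3-\frac2{27}-\frac{c^2(7-c)^2}{18(1+c)^2}.
\]
With $c=1/\alpha$ this is (\ref{reloct}), and Theorem~\ref{th:oct} is proved.

\subsection{$k=2$}

Suppose first that $a_1<a_2<1$. For a modulus $0<\kappa<1$, the function $g=\sn/(\cn\dn)$ increases from $0$ to $\infty$ on $[0,K[$, and satisfies
\[
1+(1\pm\kappa)^2g^2=\left(\frac{1\pm\kappa\sn^2}{\cn\,\dn}\right)^2,\qquad g'=\frac{1-\kappa^2\sn^4}{\cn^2\dn^2}.
\]
The equations
\[
a_1^{-1}=1+(1+\kappa)^2g(\rho/2)^2,\qquad a_2^{-1}=1+(1-\kappa)^2g(\rho/2)^2
\]
define a bijection between the pairs $(a_1,a_2)$ and the pairs $(\kappa,\rho)$ with $0<\kappa<1$ and $0<\rho<2K$. The substitution $x=g(v)/g(\rho/2)$ turns $\dd x/\sqrt P$ into a constant multiple of $\dd v$. So (\ref{massformula}) reads $2m+2=2K/\rho$. The duplication formulae give
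\[
a_2-a_1=\kappa\sn^2\rho,\qquad a_1+a_2-1=\cn\rho\,\dn\rho,
\]
and (\ref{two}) becomes (\ref{reltwo}).

Finally, suppose that exactly two of $a_1,a_2,1$ coincide. After a rotation, $\Psi$ is a multiple of $a(\xi_1+\xi_2)+\xi_3$ with $0<a\neq1$. Then $\Sigma$ consists of the lines $w=\mu^{\pm1}z$, where $\mu+\mu^{-1}=4a-2$, and these meet at $z=0,\infty$. Either $\mu>1$, or $\mu=e^{i\rho}$ with $0<\rho<\pi$. On each line, $f$ takes values in the segment from $1$ (at $z=0$) to $\mu^{\pm1}$ (at $z=\infty$). By (\ref{theta}), the sections of $L^s$ on that line are the multiples of the principal power $f^{-s}$. So $L^s|_\Sigma$ is trivial if $\mu^s=\mu^{-s}$, and has no sections otherwise. Conditions~2 and~3 therefore hold exactly when $\mu=e^{i\rho}$ and $2m+2=\pi/\rho$. This is (\ref{reltwo}) with $\kappa=0$, and Theorem~\ref{th:two} is proved.

\begin{small}
\begin{thebibliography}{99}

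\bibitem{AtiVB} M.F.~Atiyah, Vector bundles over an elliptic curve, {\em Proc.\ London Math.\ Soc.} {\bf 7} (1957) 414--452.

\bibitem{Ati} M.F.~Atiyah, Magnetic monopoles in hyperbolic spaces, in {\em Vector Bundles on Algebraic Varieties (Bombay, 1984)}, Oxford University Press, 1987.

\bibitem{BraEno} H.W.~Braden and V.Z.~Enolski, On the tetrahedrally symmetric monopole, arXiv:0908.3449.

\bibitem{ErcSin} N.~Ercolani and A.~Sinha, Monopoles and Baker functions, {\em Commun.\ Math.\ Phys.} {\bf 125} (1989) 385--416.

\bibitem{GriHar} P.~Griffiths and J.~Harris, {\em Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Hit} N.J.~Hitchin, Magnetic monopoles with Platonic symmetry, in {\em Moduli of Vector Bundles}, Marcel Dekker, 1996.

\bibitem{HitManMur} N.J.~Hitchin, N.S.~Manton and M.K.~Murray, Symmetric monopoles, {\em Nonlinearity} {\bf 8} (1995) 661--692.

\bibitem{HouManRom} C.J.~Houghton, N.S.~Manton and N.M.~Rom\~ao, On the constraints defining BPS monopoles, {\em Commun.\ Math.\ Phys.} {\bf 212} (2000) 219--243.

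\bibitem{MurNorSin} M.K.~Murray, P.~Norbury and M.A.~Singer, Hyperbolic monopoles and holomorphic spheres, {\em Ann.\ Global Anal.\ Geom.} {\bf 23} (2003) 101--128.

\bibitem{MurSin} M.K.~Murray and M.A.~Singer, Spectral curves of non-integral hyperbolic monopoles, {\em Nonlinearity} {\bf 9} (1996) 973--997.

\bibitem{NorRom} P.~Norbury and N.M.~Rom\~ao, Spectral curves and the mass of hyperbolic monopoles, {\em Commun.\ Math.\ Phys.} {\bf 270} (2007) 295--333; arXiv:math-ph/0512083.

\bibitem{SutADHM} P.M.~Sutcliffe, Spectral curves of hyperbolic monopoles from ADHM, arXiv:2008.00435.

\bibitem{SutNahm} P.M.~Sutcliffe, Platonic solutions of the discrete Nahm equation, arXiv:2511.03027.

\bibitem{WhiWat} E.T.~Whittaker and G.N.~Watson, {\em A Course of Modern Analysis}, 4th edition, Cambridge University Press, 1927.

\end{thebibliography}
\end{small}

\end{document}
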